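\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{A short proof of uniqueness of the relative equilibrium state for Lorenz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leplaideur and Pinheiro showed that, for a two-dimensional expanding Lorenz map, a H\"older continuous potential has at most one equilibrium state among the measures carried by unstable leaves. We give a short and self-contained proof. Prefix codes made of closed itineraries have weight at most one, whereas two different equilibrium states would produce such codes of arbitrarily large weight. No induced map, transfer operator or Gibbs measure is needed.
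\end{abstract}

\medskip\noindent{\bf\small AMSC:} 37A35; 37D25; 37D35; 37E05.

\section{Introduction and statement of results}

\subsection{Background}

The geometric Lorenz attractor \cite{GW,williams} is usually studied through its return map to a square. This map is hyperbolic but discontinuous, and the discontinuity cuts the unstable leaves. Some points may be left with no leaf at all. Leplaideur and Pinheiro \cite{LP} call an ergodic measure \emph{good} if almost every point has one. Their main result, Theorem D, says that a H\"older potential has at most one equilibrium state among good measures. To prove it they build Markov rectangles, induce on them, study the spectrum of a family of transfer operators down to a critical parameter, and finally compare different rectangles.

Related uniqueness theorems also rely on a substantial theory. One can pass to a countable Markov shift, following Hofbauer \cite{hofbauer}, and use the theorem of Buzzi and Sarig \cite{BS}, which rests on the Ruelle operator for such shifts; see \cite{BO} for Lorenz maps under a pressure gap condition. Pinheiro and Varandas \cite{PV} obtain uniqueness among the expanding measures of strongly transitive maps, with no gap condition, by lifting to an induced Markov map and using the formalism for countable shifts. The specification approach \cite{CT,PYY} assumes a pressure gap and constructs a measure with a Gibbs property.

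\bigskip
Here we compare two equilibrium states directly. We give each finite itinerary a weight, and we prove two estimates for \emph{prefix codes}, that is, sets of words none of which begins with another. First, a code made of closed itineraries has weight at most $1$. Second, an equilibrium state provides codes of arbitrarily long typical words whose weight stays away from $0$. If there were two equilibrium states, we could follow one and then switch to the other. Switching at widely separated times gives a code whose weight is as large as we wish.

The closest earlier argument is due to Pavlov \cite{pavlov}, and the idea of reaching a contradiction by gluing typical orbit segments of two equilibrium states is taken from there. He assumes that \emph{any} two segments of length $n$ can be joined in time $o(\log n)$. We have no such bound. We replace it by letting the length of the words vary, and stopping each orbit at a favourable return time.

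The other ingredients are classical, and we prove them in the form we need. Lemma \ref{lem-onto} is a variant of an argument of Williams \cite{williams}. Proposition \ref{prop-upper} is a weighted Kraft--McMillan inequality, and uses the power trick of \cite{karush}. Lemma \ref{lem-rec} is a one-sided form of Atkinson's recurrence theorem \cite{atkinson}. The comparison of the potential with the information function goes back to Ledrappier \cite{ledrappier}. Weighted covers by words of unequal lengths are standard in the dimension theory of pressure (see {\it e.g.} \cite{CD}).

\subsection{Settings}

We consider a map $F(x,y)=(f(x),g(x,y))$ with values in $[-1,1]^2$, defined on this square minus the \emph{critical line} $\{x=0\}$. We assume the following properties, which all hold for the maps of \cite{LP}.

\begin{itemize}
\item[(L1)] The map $f$ is $C^1$ on $[-1,0)$ and on $(0,1]$, takes values in $(-1,1)$, and satisfies $f(0^-)=1$ and $f(0^+)=-1$. Moreover $f'\ge\sqrt2$, and $f'(x)\to+\infty$ as $x\to0$.
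\item[(L2)] The map $g$ is $C^1$ on each side of the critical line, with $|\partial_yg|\le\frac12$ and $|\partial_xg|\le L$ for some constant $L$.
\item[(L3)] The map $F$ is one-to-one.
\end{itemize}

Let $X$ be the set of points whose orbit is defined for all times, positive and negative; these orbits avoid the critical line. It is a Borel subset of the attractor, and $F$ is a Borel automorphism of $X$. For $M=(x,y)$ we write $F^k(M)=(x_k,y_k)$.

\begin{definition}\label{def-good}
A point $M=(x,y)\in X$ is good if there is one open interval around $x$ on which, for every $n\ge1$, the inverse branch of $f^n$ sending $x$ to $x_{-n}$ is defined. An ergodic $F$-invariant probability is good if it is carried by the good points.
\end{definition}

This condition is called past-stabilization in \cite{LP}. It holds exactly when $M$ has a local unstable manifold, so our good measures are those of \cite[Def.~1.1]{LP}. We check this in Appendix \ref{sec-app}.

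\begin{definition}
A relative equilibrium state for a potential $A_0$ is a good measure $\mu$ whose free energy $h_\mu(F)+\int A_0\,d\mu$ is maximal among good measures.
\end{definition}

The theorem keeps the letter it has in \cite{LP}.

\medskip\noindent
{\bf Theorem D.} {\it A H\"older continuous potential $A_0:[-1,1]^2\to\R$ has at most one relative equilibrium state.}

\medskip
No result of \cite{LP} is used, and we do not discuss existence. Besides Birkhoff's theorem and the existence of conditional measures, we only need textbook facts on entropy \cite[Chap.~4 and 8]{walters}. Entropy is affine in the measure, $h_\mu(F^n)=nh_\mu(F)$, and a Bernoulli measure with probabilities $(q_i)$ has entropy $-\sum q_i\log q_i$. If $\mathcal Q$ is a finite two-sided generator, then
\begin{equation}\label{eq-KS}
h_\mu(F)=H_\mu\Big(\mathcal Q\ \Big|\ \bigvee_{k\ge1}F^k\mathcal Q\Big).
\end{equation}

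\subsection{Plan of the paper}

Section \ref{sec-words} introduces itineraries, weights and codes. Section \ref{sec-proof} contains the two estimates and the proof of Theorem D. Appendix \ref{sec-app} relates good points to unstable manifolds.

\section{Itineraries and codes}\label{sec-words}

\subsection{Vertical bands}

Set $I_l=(-1,0)$, $I_r=(0,1)$ and $\theta=1/\sqrt2$. For a word $w=w_0\dots w_{n-1}$ in the letters $l$ and $r$, of length $|w|=n\ge1$, set
$$I_w=\{x:\ f^k(x)\in I_{w_k}\text{ for }0\le k<n\},\qquad D_w=f^n(I_w).$$
We only consider words with $I_w\ne\emptyset$. Then $I_w$ and $D_w$ are open intervals, and $f^n$ has an inverse branch $\psi_w:D_w\to I_w$, which is $\theta^n$-Lipschitz. We have $\psi_{uv}=\psi_u\circ\psi_v$, with equality of domains. The \emph{band} of $w$ is $[w]=I_w\times[-1,1]$. It is open in the square.

If $M$ and $M'$ belong to $[w]$, then for $0\le k\le n$,
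\begin{equation}\label{eq-hyp}
|x_k-x'_k|\le2\theta^{n-k},\qquad |y_k-y'_k|\le2^{-k}|y_0-y'_0|+2L|x_k-x'_k|.
\end{equation}
The first inequality is the expansion of $f$. The second follows by induction, because $|y_{k+1}-y'_{k+1}|\le\frac12|y_k-y'_k|+L|x_k-x'_k|$ and $|x_k-x'_k|$ does not decrease with $k$.

As $f$ omits the values $\pm1$, a point $M\in X$ has an \emph{itinerary} $(a_k)_{k\in\Z}$, given by $x_k\in I_{a_k}$. Its \emph{past} is $M^-=(a_k)_{k<0}$ and its \emph{future} is $M^+=(a_k)_{k\ge0}$. The future depends continuously on $M\in X$. By \eqref{eq-hyp}, two points whose itineraries agree for $|k|\le n$ are at distance $O(\theta^n)$. Hence $\{[l],[r]\}$ is a two-sided generator for every invariant probability on $X$.

Consider the decreasing intersection
$$D(M)=\bigcap_{n\ge1}D_{a_{-n}\dots a_{-1}}.$$
The point $M=(x,y)$ is good if and only if $x\in\inte D(M)$. Since $D(F(M))=f(D(M)\cap I_{a_0})$, the image of a good point is good.

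By a \emph{segment} we mean a compact subinterval of $(-1,1)$ with non-empty interior.

\begin{lemma}\label{lem-onto}
For every segment $J$, the open sets $\psi_u^{-1}(\inte J)$, where $u$ runs over all words, cover $(-1,1)$.
\end{lemma}

\begin{proof}
Their union $O$ is non-empty and open, and $f(O\setminus\{0\})\subset O$. Let $(a,b)$ be a longest component of $O$. It contains $0$, since otherwise its image would be a longer interval in $O$. By symmetry we may assume $|a|\ge b$.

The interval $f((a,0))=(f(a),1)$ lies in $O$. Its length is strictly larger than $\sqrt2|a|$, as $f'>\sqrt2$ near $0$. If it did not contain $0$, its image would be an interval in $O$ of length larger than $2|a|\ge b-a$. So it contains $0$, and therefore lies in $(a,b)$. This gives $b=1$, and then $a=-1$.
\end{proof}

\subsection{Weights and codes}

From now on we assume that $A_0$ has a relative equilibrium state. Its free energy $P$ is finite, because entropies on $X$ are at most $\log2$. We set $A=A_0-P$. Thus
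\begin{equation}\label{eq-norm}
h_m(F)+\int A\,dm\le0\quad\text{for every good measure }m,
\end{equation}
with equality for relative equilibrium states.

We write $S_n$ for Birkhoff sums along $F$. The \emph{weight} of a word $w$ is
$$p(w)=\inf_{[w]}e^{S_{|w|}A}>0.$$
As $A$ is H\"older, \eqref{eq-hyp} bounds the oscillation of $S_{|w|}A$ on $[w]$ by two geometric series. So there is a constant $C$, independent of $w$, such that
\begin{equation}\label{eq-dist}
e^{S_{|w|}A}\le C\,p(w)\quad\text{on }[w].
\end{equation}

\begin{definition}
Let $J$ and $J'$ be segments. A code from $J$ to $J'$ is a finite set $W$ of words, none of which is a prefix of another, such that
$$J'\subset D_w\quad\text{and}\quad\psi_w(J')\subset\inte J\qquad\text{for every }w\in W.$$
Its weight is $p(W)=\sum_{w\in W}p(w)$.
\end{definition}

Let $U$ be a code from $J$ to $J'$ and $V$ a code from $J'$ to $J''$. A word has at most one prefix in $U$. Hence the words $uv$, with $u\in U$ and $v\in V$, are distinct and form a code $UV$ from $J$ to $J''$. As weights are infima, $p(uv)\ge p(u)p(v)$, and so
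\begin{equation}\label{eq-prod}
p(UV)\ge p(U)\,p(V).
\end{equation}

\section{Proof of Theorem D}\label{sec-proof}

\subsection{Upper bound for closed codes}

\begin{proposition}\label{prop-upper}
A code from a segment $J$ to itself has weight at most $1$.
\end{proposition}

\begin{proof}
Assume that such a code $W$ has $p(W)>1$, and let $\ell$ be the length of its longest word. For large $k$, \eqref{eq-prod} gives $p(W^k)>k\ell$. The words of $W^k$ have at most $k\ell$ different lengths, so those of some length $n$ have total weight larger than $1$. We may thus assume that all the words of $W$ have length $n$.

For $\omega\in W^\Z$, the non-empty compact sets
$$F^{kn}\big(\psi_{\omega_{-k}\cdots\omega_k}(J)\times[-1,1]\big),\qquad k\ge0,$$
decrease. Their intersection is the point $\chi(\omega)\in X$ with past $\cdots\omega_{-2}\omega_{-1}$ and future $\omega_0\omega_1\cdots$. This point is good, because its abscissa lies in $\inte J$ and $J\subset D(\chi(\omega))$. The map $\chi$ is continuous and one-to-one, and it conjugates the shift to $F^n$.

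Let $m_0$ be the image by $\chi$ of the Bernoulli measure with probabilities $q_w=p(w)/p(W)$. Then $m=\frac1n\sum_{j=0}^{n-1}F^j_*m_0$ is $F$-invariant, ergodic and good, and
\begin{align*}
n\Big(h_m(F)+\int A\,dm\Big)&=h_{m_0}(F^n)+\int S_nA\,dm_0\\
&\ge\sum_{w\in W}q_w\log\frac{p(w)}{q_w}=\log p(W)>0.
\end{align*}
This contradicts \eqref{eq-norm}.
\end{proof}

\subsection{Lower bound for typical codes}

\begin{lemma}\label{lem-rec}
Let $\mu$ be an ergodic probability on $X$, let $\xi\in L^1(\mu)$ have zero integral, and let $B\subset X$ be a Borel set. For almost every $M\in B$ there are infinitely many $n\ge1$ such that $F^n(M)\in B$ and $S_n\xi(M)\ge-1$.
\end{lemma}

\begin{proof}
Otherwise there are $N\ge1$ and a set $B'\subset B$ of positive measure such that $S_n\xi(M)<-1$ whenever $M\in B'$, $n\ge N$ and $F^n(M)\in B$. Let $0=t_0<t_1<\cdots$ be the times at which a typical point $M\in B'$ visits $B'$. Cutting its orbit at every $N$-th visit, we get $S_{t_{kN}}\xi(M)\le-k$. By Birkhoff's theorem $t_{kN}/k\to N/\mu(B')$, and then $\int\xi\,d\mu\le-\mu(B')/N<0$, a contradiction.
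\end{proof}

For an ergodic probability $\mu$ on $X$, let $G_\mu\subset\{l,r\}^\N$ be the set of sequences in which every word $w$ occurs with asymptotic frequency $\mu([w])$. Then $M^+\in G_\mu$ for $\mu$-almost every $M$. Putting a finite word in front of an element of $G_\mu$ gives an element of $G_\mu$. If $\mu\ne\nu$, then $G_\mu\cap G_\nu=\emptyset$, because $\{[l],[r]\}$ generates.

The next proposition is the key estimate. The point is that $c$ and $K$ do not depend on $N$.

\begin{proposition}\label{prop-lower}
Let $\mu$ be a relative equilibrium state. There is a segment $J_\mu$ with the following property. For every segment $J$ there are $c>0$ and a compact set $K\subset G_\mu$ such that, for every $N$, some code from $J$ to $J_\mu$ has weight at least $c$ and consists of prefixes of length at least $N$ of elements of $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: favourable times.}
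Since $\mu$ is good, $D(M)$ almost surely contains a segment with rational endpoints. So we can fix a segment $J_\mu$ such that
$$B=\{M\in X:\ J_\mu\subset D(M)\}$$
has positive measure.

Let $\mu_\alpha$ be the conditional probability of $\mu$ on the set of points with past $\alpha$, and consider the information function $\iota(M)=-\log\mu_{M^-}([a_0])$, where $(a_k)$ is the itinerary of $M$. By invariance, $e^{-\iota\circ F^k}$ is the conditional probability of the letter $a_k$ given all earlier letters. Multiplying these probabilities, we get, almost everywhere and for all $n\ge1$,
$$\mu_{M^-}([a_0\dots a_{n-1}])=e^{-S_n\iota(M)}.$$
Moreover $\int\iota\,d\mu=h_\mu(F)$ by \eqref{eq-KS}. As $\mu$ is a relative equilibrium state, $\xi=A+\iota$ has zero integral.

If $F^n(M)\in B$, then $J_\mu\subset D_{a_0\dots a_{n-1}}$. If $S_n\xi(M)\ge-1$, then $e^{-S_n\iota(M)}\le e^{1+S_nA(M)}$. Therefore Lemma \ref{lem-rec} and \eqref{eq-dist} show that, for almost every $M\in B$, infinitely many prefixes $w$ of $M^+$ satisfy
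\begin{equation}\label{eq-fav}
J_\mu\subset D_w\qquad\text{and}\qquad\mu_\alpha([w])\le eC\,p(w),
\end{equation}
where $\alpha=M^-$.

Since $\mu$ is the average of the $\mu_\alpha$, we can now fix one past $\alpha$ and a Borel set $E_0\subset X$ with $\mu_\alpha(E_0)>0$ such that the future of every point of $E_0$ belongs to $G_\mu$ and has infinitely many prefixes satisfying \eqref{eq-fav}. With $\alpha$ fixed, \eqref{eq-fav} is a condition on the word $w$ alone.

\medskip
\emph{Step 2: the codes.}
Let $J$ be a segment. By Lemma \ref{lem-onto} and inner regularity, there are a word $u$ and a compact set $E\subset E_0$, with $\mu_\alpha(E)>0$, whose points have their abscissa in the open set $\psi_u^{-1}(\inte J)$. We set
$$K=\{uM^+:\ M\in E\},\qquad c=\frac{p(u)\,\mu_\alpha(E)}{eC}.$$
The set $K$ is compact and contained in $G_\mu$.

It is enough to treat large $N$. As $E$ is compact and $I_w$ has length at most $2\theta^{|w|}$, we may assume that $I_w\subset\psi_u^{-1}(\inte J)$ whenever $|w|\ge N$ and $[w]$ meets $E$.

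For each $M\in E$, take the shortest prefix of $M^+$ which has length at least $N$ and satisfies \eqref{eq-fav}. By minimality, none of the words so obtained is a prefix of another. Their bands form an open cover of $E$, so finitely many of these words, forming a set $W$, suffice to cover $E$. For $w\in W$ we have $\psi_w(J_\mu)\subset I_w\subset\psi_u^{-1}(\inte J)$. Hence $uW$ is a code from $J$ to $J_\mu$, made of prefixes of length at least $N$ of elements of $K$. Finally, \eqref{eq-fav} gives
\[
p(uW)\ge p(u)\sum_{w\in W}p(w)\ge\frac{p(u)}{eC}\sum_{w\in W}\mu_\alpha([w])\ge c.\qedhere
\]
\end{proof}

\subsection{Uniqueness of the relative equilibrium state}

Assume that $\mu$ and $\nu$ are two different relative equilibrium states. Proposition \ref{prop-lower}, applied to $\mu$ with $J=J_\nu$, gives $c_\mu$ and $K_\mu$. Applied to $\nu$ with $J=J_\mu$, it gives $c_\nu$ and $K_\nu$.

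Say that a code from $J_\nu$ to itself \emph{avoids} $K_\mu$ if none of its words is a prefix of an element of $K_\mu$. We show that every such code $W$ can be enlarged to another one, with a gain in weight of at least $c_\mu c_\nu$.

First choose a code $U$ from $J_\nu$ to $J_\mu$, with $p(U)\ge c_\mu$, whose words are prefixes of elements of $K_\mu$ and are longer than all the words of $W$. The set
$$UK_\nu=\{u\omega:\ u\in U,\ \omega\in K_\nu\}$$
is compact and contained in $G_\nu$. It is therefore disjoint from the compact set $K_\mu$. So there is $N$ such that no element of $UK_\nu$ has the same first $N$ letters as an element of $K_\mu$.

Then choose a code $V$ from $J_\mu$ to $J_\nu$, with $p(V)\ge c_\nu$, made of prefixes of length at least $N$ of elements of $K_\nu$. By the choice of $N$, the code $UV$ avoids $K_\mu$.

A word $uv\in UV$ is too long to be a prefix of a word of $W$. Conversely, if $w\in W$ were a prefix of $uv$, it would be a prefix of $u$, hence of an element of $K_\mu$, which is excluded. Thus $W$ and $UV$ are disjoint, and their union is a code from $J_\nu$ to itself which avoids $K_\mu$. By \eqref{eq-prod},
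$$p(W\cup UV)\ge p(W)+c_\mu c_\nu.$$

Starting from the empty code and repeating this step, we obtain codes from $J_\nu$ to itself of arbitrarily large weight. This contradicts Proposition \ref{prop-upper}, and Theorem D is proved.\qed

\begin{remark}
The regularity of $A_0$ enters only through \eqref{eq-dist}, so it is enough that $A_0$ be H\"older on each side of the critical line. We have not used the assumptions of \cite{LP} that the derivatives are H\"older, that the critical point is non-flat, and that it is not eventually periodic. The proof also works when $\inf f'>1$, provided the conclusion of Lemma \ref{lem-onto} holds.
$\blacksquare$\end{remark}

\appendix
\section{Good points and unstable manifolds}\label{sec-app}

In \cite{LP}, an ergodic measure is good if it is carried by the set $\bigcup\Lambda_n$ of points having a \emph{local unstable manifold}. For $M=(x,y)$, this is a Lipschitz graph through $M$, over an open interval around $x$, all of whose backward iterates are defined and avoid the critical line. These iterates then shrink exponentially, as the proof below shows.

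In that paper $F$ is extended to the critical line, which it sends to two points of abscissa $\pm1$. These two points have no local unstable manifold. By invariance, a measure carried by $\bigcup\Lambda_n$ gives no mass to the critical line or to its preimages, and so it is carried by $X$. The next lemma thus shows that the two definitions of a good measure agree.

\begin{lemma}
A point $M=(x,y)\in X$ has a local unstable manifold if and only if $x\in\inte D(M)$.
\end{lemma}

\begin{proof}
Write $v_n=a_{-n}\dots a_{-1}$ for the last $n$ letters of the past of $M$.

Note that $F^{-1}$ is continuous on the image of $F$. Indeed, if $F(Q_j)\to F(Q)$, the points $Q_j$ cannot accumulate on the critical line, because the abscissa of $F(Q)$ is not $\pm1$. By (L3) they converge to $Q$. Hence, if $\Gamma$ is a local unstable manifold of $M$, each $F^{-k}(\Gamma)$, $k\ge1$, is connected. It avoids the abscissas $0$ and $\pm1$, so it lies in $[a_{-k}]$. Thus $F^{-n}(\Gamma)\subset[v_n]$ for all $n$. It follows that the interval below $\Gamma$ lies in $D(M)$ and, by \eqref{eq-hyp}, that $F^{-n}(\Gamma)$ has diameter $O(\theta^n)$.

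Conversely, let $T\subset D(M)$ be an open interval around $x$. Define $\gamma_n$ on $T$ by
$$F^n(\psi_{v_n}(t),y_{-n})=(t,\gamma_n(t)).$$
We have $\gamma_n(x)=y$, and $\gamma_n$ is $2L$-Lipschitz by \eqref{eq-hyp}. For each $t$, the compact sets $F^n(\{\psi_{v_n}(t)\}\times[-1,1])$ decrease and have diameter at most $2^{1-n}$. Their common point is the limit of $(t,\gamma_n(t))$, and its whole backward orbit is defined and avoids the critical line. So the graph of $\lim\gamma_n$ is a local unstable manifold of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{atkinson} G.~Atkinson. Recurrence of co-cycles and random walks. {\it J. London Math. Soc. (2)}, 13:486--488, 1976.

\bibitem{BO} M.~Bronzi and J.~G. Oler. Equilibrium measure for one-dimensional Lorenz-like expanding maps. arXiv:1703.03489.

\bibitem{BS} J.~Buzzi and O.~Sarig. Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps. {\it Ergodic Theory Dynam. Systems}, 23:1383--1400, 2003.

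\bibitem{CD} V.~Climenhaga and J.~Day. Equilibrium measures for two-sided shift spaces via dimension theory. {\it Ergodic Theory Dynam. Systems}, published online 2024.

\bibitem{CT} V.~Climenhaga and D.~J. Thompson. Equilibrium states beyond specification and the Bowen property. {\it J. London Math. Soc. (2)}, 87:401--427, 2013.

\bibitem{GW} J.~Guckenheimer and R.~F. Williams. Structural stability of Lorenz attractors. {\it Publ. Math. IH\'ES}, 50:59--72, 1979.

\bibitem{hofbauer} F.~Hofbauer. On intrinsic ergodicity of piecewise monotonic transformations with positive entropy. {\it Israel J. Math.}, 34:213--237, 1979.

\bibitem{karush} J.~Karush. A simple proof of an inequality of McMillan. {\it IRE Trans. Inform. Theory}, 7:118, 1961.

\bibitem{ledrappier} F.~Ledrappier. Principe variationnel et syst\`emes dynamiques symboliques. {\it Z. Wahrsch. Verw. Gebiete}, 30:185--202, 1974.

\bibitem{LP} R.~Leplaideur and V.~Pinheiro. Thermodynamic formalism for Lorenz maps. arXiv:1209.2008.

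\bibitem{PYY} M.~J. Pacifico, F.~Yang and J.~Yang. Uniqueness of equilibrium states for Lorenz attractors in any dimension. arXiv:2201.06622.

\bibitem{pavlov} R.~Pavlov. On non-uniform specification and uniqueness of the equilibrium state in expansive systems. arXiv:1702.02870.

\bibitem{PV} V.~Pinheiro and P.~Varandas. Thermodynamic formalism for expanding measures. arXiv:2202.05019.

\bibitem{walters} P.~Walters. {\it An Introduction to Ergodic Theory}. Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{williams} R.~F. Williams. The structure of Lorenz attractors. {\it Publ. Math. IH\'ES}, 50:73--99, 1979.

\end{thebibliography}

\end{document}
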